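\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[headings]{fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\lf}{\mathfrak l}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pf}{Pf}

\title[Hilbert functions of local Gorenstein algebras]
{On the Hilbert function of Artinian local Gorenstein algebras of
codimension three with an equation of order two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hilbert functions, complete intersections, Gorenstein rings}
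\subjclass[2020]{Primary: 13D40, 13H10; Secondary: 13A30}

\begin{document}

\begin{abstract}
Jelisiejew, Masuti and Rossi determined the Hilbert functions
$(1,3,3,\ldots)$ of Artinian local complete intersections and Gorenstein
algebras. We give numerical conditions satisfied by every Gorenstein
sequence $(1,3,h_2,\ldots)$ with $h_2\le 5$, together with constructions
that match them in a wide range. In particular we classify the complete
intersection sequences and the Gorenstein sequences $(1,3,4,\ldots)$, which
no longer coincide, and the Gorenstein sequences $(1,3,5,h_3,\ldots)$ with
$h_3\le 6$, which need not be unimodal. An example shows that the conditions
are not sufficient for all sequences with $h_2=5$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an infinite field of any characteristic and let $(A,\m)$ be an
Artinian local $K$-algebra with residue field $K$. Its Hilbert function
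$h_i=\dim_K\m^i/\m^{i+1}$ is an O-sequence, that is, it satisfies Macaulay's
bound \cite[4.2.10]{BH98}. We call $h$ a \emph{Gorenstein sequence} or a
\emph{complete intersection sequence} if $A$ can be chosen with that
property. In codimension two both classes consist of the O-sequences with
$|h_i-h_{i-1}|\le1$ for all $i$ \cite{Mac04}. In codimension three the graded
case is settled \cite{Sta78}, while the local case is an open problem of
Iarrobino \cite{Iar94}.

The closest earlier result is due to Jelisiejew, Masuti and Rossi
\cite[Theorem~1]{JMR}. They solve the problem for sequences beginning with
$(1,3,3)$, and find that the two classes agree there. For $h_2\ge4$ the
results we know of concern small length \cite[\S5F]{Iar94}, socle degree at
most four \cite{MR18}, particular families \cite{IM21,IM22}, or obstructions
coming from symmetric decompositions \cite{Iar94} and from Betti numbers
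\cite{RS10}. Our first result settles the next case.

We write $h=(1,3,h_2,\ldots,h_s=1)$ and put $h_i=0$ for $i>s$. For $e>0$ we
say that $h$ has a \emph{rise by $e$ at $i$} if $h_i=h_{i-1}+e$, and a
\emph{fall by $e$ at $i$} if $h_i=h_{i-1}-e$. The final step from $1$ to $0$
counts as a fall by one. Let $m$ be the first index with $h_{m+1}\le h_m$.

\begin{mainthm}\label{thm:134}
Let $h=(1,3,4,\ldots,h_s=1)$ be an O-sequence. Then $h$ is a Gorenstein
sequence if and only if one of the following holds:
\begin{enumerate}
\item[(I)] all falls are by one;
\item[(II)] one fall is by two, all others are by one, and there is no rise
after $m$;
\item[(III)] one fall is by two, all others are by one, there is a rise after
$m$, and at most $m-1$ falls precede the fall by two.
\end{enumerate}
It is a complete intersection sequence if and only if it is a Gorenstein
sequence and $h_{m+1}\ne h_m-2$.
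\end{mainthm}

Theorem~\ref{thm:134} is a special case of a result on O-sequences with
$h_2\le5$, which correspond to ideals containing an element of order two. For
such a sequence put
\[
k=\min\{i: h_i<2i+1\},\qquad a_i=h_i-i-1,\qquad
\nu=\text{the number of falls by two}.
\]
By Macaulay's bound, $h$ rises by two at $1,\ldots,k-1$, every later rise is
by one, and a rise by one at $p$ has $0\le a_p\le k-1$. We call $a_p$ the
\emph{level} of this rise. We say that $h$ is \emph{admissible} if the
following two conditions hold.
\begin{enumerate}
\item[(A)] Every fall is by at most two, and $\nu\le k-1$.
\item[(B)] If $h$ rises by one at $p$ and has exactly $r$ rises at positions
$\ge p$, then at most $a_p$ of the falls by two are followed by $r$ or fewer
falls by one.
\end{enumerate}
In (B) all later falls by one are counted, whether consecutive or not. For
complete intersections we need one more condition:
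\begin{enumerate}
\item[(C)] $h_{m-1}+h_{m+1}\ge 2h_m-2$.
\end{enumerate}

\begin{mainthm}\label{thm:main}
Let $h=(1,3,h_2,\ldots,h_s=1)$ be an O-sequence with $h_2\le5$.
\begin{enumerate}
\item[(a)] If $h$ is a Gorenstein sequence, then it is admissible. If $h$ is
a complete intersection sequence, then it also satisfies {\rm(C)}.
\item[(b)] Suppose that every rise by one has level at least $k-2$. If $h$ is
admissible and satisfies {\rm(C)}, then it is a complete intersection
sequence.
\item[(c)] Suppose that every rise by one either has level zero, or has level
at least $\min(\nu,k-2)$ and is preceded by no fall. If $h$ is admissible,
then it is a Gorenstein sequence.
\end{enumerate}
In particular, if $h_3\le6$, then $h$ is a Gorenstein sequence if and only if
it is admissible.
\end{mainthm}

The hypothesis of (b) is automatic for $k=2$, that is, for $h_2\le4$. The
hypothesis of (c) is automatic for $k\le3$, that is, for $h_3\le 6$, because
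a fall lowers $a_i$ by at least two. For every $k$, both hold when $h$
increases strictly up to its maximum and has no rise afterwards. For $h_2=3$
we recover \cite[Theorem~1]{JMR} over infinite fields.

One would like every admissible sequence to be a Gorenstein sequence. This is
false: Proposition~\ref{prop:counter} gives a counterexample whose only rise
by one has level $k-3$. So $k-2$ cannot be replaced by $k-3$ in (b) or (c).
We do not classify the sequences with $h_2=5$ outside the ranges of (b) and
(c), nor those with $h_2=6$.

We prove (a) in Section~\ref{sec:nec}, by reading the Hilbert function from a
chain of lattices in a symplectic space of dimension four. Parts (b) and (c)
are proved by constructions in Sections~\ref{sec:ci} and~\ref{sec:gor}.

\section{Preliminaries}

Throughout, $R=K[\![x,y,z]\!]$ and $\m$ is the maximal ideal of $R$ or of a
quotient of $R$. A star denotes an initial form or an ideal of initial forms.
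Powers of an ideal with exponent $\le0$ are the unit ideal. The \emph{string}
$[i,j]$ is the sequence equal to $1$ in positions $i,\ldots,j$ and to $0$
elsewhere, and $h(-r)_i=h_{i-r}$.

We use two facts from \cite[Theorem~2.1]{BE77}. A Gorenstein ideal of height
three in $R$ has an odd number of minimal generators. If the $4\times4$
Pfaffians of an alternating $5\times5$ matrix with entries in $\m$ generate an
ideal of height three, then this ideal is Gorenstein.

\subsection{Reduction modulo an element of order two}\label{sub:setup}
Let $A=R/I$ be Artinian with $h_1=3$ and $h_2\le5$. Choose $q\in I$ of order
two and linear coordinates such that $z^2$ occurs in $q^*$. Let
$S=K[\![x,y]\!]$, with maximal ideal $\n$, and let $S_i$ be the space of forms
of degree $i$ in $x,y$. By Weierstrass preparation,
\[
\OO:=R/(q)=S\oplus Sz,\qquad \m^i=\n^i\oplus\n^{i-1}z .
\]
We write $f=f_0+zf_1$ for $f\in\OO$. Put $\bar I=I/(q)$ and
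$M=\bar I^*\subseteq\gr\OO$. Then
\[
M_i\subseteq S_i\oplus S_{i-1}z,\qquad \dim_KM_i=2i+1-h_i .
\]
The \emph{rank} of $M_i$ is the dimension of its span over $K(x,y)$.

\subsection{The Serre construction}
The next lemma is the local form of Serre's construction \cite{Ser61}.

\begin{lemma}\label{lem:serre}
If $A$ is Gorenstein, there is an exact sequence of $\OO$-modules
\[
0\longrightarrow\OO\sigma\longrightarrow V\overset{\phi}{\longrightarrow}
\bar I\longrightarrow0
\]
with $\OO\sigma\cong\OO$ and $V$ free of rank four over $S$. There are
alternating $S$-bilinear forms $\omega_0,\omega\colon V\times V\to S$ such
that $\omega$ is perfect, $\omega_0+z\omega$ is $\OO$-bilinear, and
$\phi(\rho)=\omega_0(\sigma,\rho)+z\,\omega(\sigma,\rho)$.
\end{lemma}

\begin{proof}
Take the extension given by a generator of
$\Ext^1_\OO(\bar I,\OO)\cong\Ext^2_\OO(A,\OO)\cong A$. Then
$\Ext^i_\OO(V,\OO)=0$ for $i>0$. So $V$ is maximal Cohen--Macaulay, and hence
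free over $S$, of rank four. Define $B=\omega_0+z\omega$ by
$B(\rho,\rho')\sigma=\phi(\rho')\rho-\phi(\rho)\rho'$. It is alternating and
$B(\sigma,\rho)=\phi(\rho)$. Away from the closed point $\bar I=\OO$, so $B$
is perfect there. The map $f\mapsto f_1$ generates $\Hom_S(\OO,S)$, so
$\omega$ is perfect away from the closed point too. Therefore its determinant
is a unit of $S$.
\end{proof}

\section{Necessary conditions for Gorenstein sequences}\label{sec:nec}

In this section $A$ is Gorenstein and we keep the notation above. Let $\zeta$
be an indeterminate and $D=K(\zeta)[\![t]\!]$. The map $S\to D$ with
$x\mapsto t$, $y\mapsto\zeta t$ preserves orders. Put
$N_i=\phi^{-1}(\m^i)$, and let $E_i$ be the $D$-span of the image of $N_i$ in
$V\otimes_SD$. The $E_i$ are free of rank four, and
\[
E_0=V\otimes_SD,\qquad tE_i\subseteq E_{i+1}\subseteq E_i,\qquad
\sigma\in E_i .
\]

\begin{lemma}\label{lem:lattice}
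Let $M'=M\otimes_KK(\zeta)$ and $\ell=y-\zeta x$. Then
$E_i/E_{i+1}\cong M'_i/\ell M'_{i-1}$. For $i\ge1$ this space has dimension
$2+h_{i-1}-h_i$, which is at least the rank of $M_i$. An element of $N_i$ maps
into $E_{i+1}$ only if it lies in $N_{i+1}$.
\end{lemma}

\begin{proof}
Let primes denote the flat base change to $S'=K(\zeta)[\![x,y]\!]$, so that
$D=S'/(\ell)$. As $\ell$ is a nonzerodivisor on $\gr\OO'$, we have
$N'_i\cap\ell V'=\ell N'_{i-1}$. Hence $E_i=N'_i/\ell N'_{i-1}$, which gives
the isomorphism and the dimension. Next, $\phi$ maps $E_i$ into
$t^iD\oplus t^{i-1}Dz$ and so induces a map $E_i/E_{i+1}\to K(\zeta)^2$. It
sends $\rho\in N_i$ to the degree $i$ part of $\phi(\rho)$, evaluated at
$(x,y)=(1,\zeta)$. The other two claims follow.
\end{proof}

\begin{proposition}\label{prop:nec}
The Hilbert function of $A$ is admissible.
\end{proposition}

\begin{proof}
Since $\dim E_i/tE_i=4$, Lemma~\ref{lem:lattice} shows that every fall is by
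at most two, and that $E_{i+1}=tE_i$ at a fall by two. As $\sigma$ lies in
every $E_j$, we get
\begin{equation}\label{eq:div}
\sigma\in t^vE_i\quad\text{if there are $v$ falls by two at positions $\ge i$.}
\end{equation}

Suppose first that $M_k\subseteq S_k$. For $0\ne f\in M_k$ the elements $xf$
and $zf$ are independent, so $M_i$ has rank two for $i>k$, and there is no
rise after $k$. The falls then add up to at most $2k$, and the last is by one.
Thus $\nu\le k-1$. A rise at $k$ has level $k-1$, so (B) holds as well.

From now on $M_k\not\subseteq S_k$. Then
\begin{equation}\label{eq:onto}
\omega(\sigma,E_j)=t^{j-1}D\qquad\text{for all }j\ge k.
\end{equation}
Together with \eqref{eq:div} for $i=0$, this gives $\nu\le k-1$ and proves (A).

Suppose that (B) fails at $p$, and put $a=a_p$. Let $i$ be the position of the
first of the last $a+1$ falls by two. It is followed by at most $r$ falls by
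one. The falls after $p$ add up to $h_{p-1}+r=p+a+r$. If $i<p$, this sum is at
most $2a+r$, which is impossible as $a<k\le p$. So $i>p$, and the sum
$\Sigma$ of the falls strictly between $p$ and $i$ satisfies
\begin{equation}\label{eq:sigma}
\Sigma\ge p+a+r-2(a+1)-r=p-a-2 .
\end{equation}
Write $\sigma=t^v\sigma_0$ with $\sigma_0\in E_i\setminus tE_i$. By
\eqref{eq:div}, $v\ge a+1$. Choose $\rho_0\in E_p$ with
$\omega(\sigma,\rho_0)=t^{p-1}$ and put
$T_j=\{\rho\in E_j:\omega(\sigma,\rho)=0\}$. By \eqref{eq:onto},
\[
E_j=T_j\oplus Dt^{j-p}\rho_0\qquad(j\ge p).
\]
We always have $tT_j\subseteq T_{j+1}$, and Lemma~\ref{lem:lattice} gives
$T_{j+1}=T_j$ if $h$ rises at $j\ge p$. Let $b$ be the number of positions
$p\le j<i$ without a rise. Then
\[
b<i-p,\qquad t^bT_p\subseteq T_i,\qquad h_{i-1}=a+i-b-\Sigma .
\]

Extend $\sigma_0$ to a basis $\sigma_0,\tau,\tau'$ of $T_i$. The Pfaffian of
$\omega$ on $E_i$ is
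$\pm\,\omega(\sigma_0,t^{i-p}\rho_0)\,\omega(\tau,\tau')$. Since $\omega$ is
perfect on $E_0$, its order is the length of $E_0/E_i$, which is
$\dim M_{i-1}=2i-1-h_{i-1}$. The first factor has order $i-1-v$. So
$\omega(\tau,\tau')$ has order $i+v-h_{i-1}=v-a+b+\Sigma$, and it generates
$\omega(T_i,T_i)$. Using $t^bT_p\subseteq T_i$ and \eqref{eq:sigma}, we obtain
\begin{equation}\label{eq:TT}
\omega(T_i,T_p)\subseteq t^{v-a+\Sigma}D\subseteq t^{p-a-1}D .
\end{equation}

Define $\mu$ by $\omega(E_i,E_p)=t^\mu D$. The value $\omega(\sigma_0,\rho_0)$
shows that
\begin{equation}\label{eq:mu}
\mu\le p-1-v\le p-a-2 .
\end{equation}
As $b<i-p$, we have
$\omega(t^{i-p}\rho_0,T_p)\subseteq t\,\omega(\rho_0,T_i)\subseteq t^{\mu+1}D$.
With \eqref{eq:TT} and \eqref{eq:mu} this gives
$\omega(E_i,T_p)\subseteq t^{\mu+1}D$. Since $N_i$ spans $E_i$, there is
therefore $\rho\in N_i$ such that $\omega(\rho,\rho_0)$ has order $\mu$.
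Consider the $K$-linear map
\[
N_p\longrightarrow S_\mu,\qquad
\rho'\longmapsto\text{the degree $\mu$ part of }\omega(\rho,\rho')\in S.
\]
It kills $\rho'$ exactly when $\rho'$ maps into $T_p\oplus Dt\rho_0=E_{p+1}$.
By Lemma~\ref{lem:lattice} its kernel is $N_{p+1}$. Hence
$\mu+1\ge\dim M_p=p-a$, which contradicts \eqref{eq:mu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
It remains to prove (C) for a complete intersection. Here $q$ is a minimal
generator of $I$, so $\bar I=(f,g)$ with $f$ of order $k$. If $m=k-1$, then
$\dim M_k\le2$ gives $h_{m+1}=h_m$, and (C) holds. If $m\ge k$, then
$M_i=S_{i-k}f^*$ for $i\le m$. Subtracting $S$-multiples of $f$ from $zf$ and
$g$, we get elements $f',g'$ of order greater than $m$ with
$\bar I=Sf+Sf'+Sg'+Szg'$. Hence $\dim M_{m+1}\le\dim S_{m+1-k}+2$. This says
that $h_{m+1}\ge h_m-1$, which is (C).
\end{proof}

\begin{remark}
Lemmas~\ref{lem:serre} and~\ref{lem:lattice} extend, with the same proofs, to
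an element $q\in I$ of any order $d$. Then $V$ has rank $2d$ and
$\dim E_i/E_{i+1}=d+h_{i-1}-h_i$ for $i\ge d-1$. So in every Gorenstein
sequence of codimension three, each fall is at most the order of $I$.
\end{remark}

The next sequence has $k=6$, $\nu=5$ and a single rise by one, of level $3$.
Each of its falls by two is followed by two falls by one.

\begin{proposition}\label{prop:counter}
The admissible O-sequence $(1,3,5,7,9,11,11,11,12,10,8,6,4,2,1)$ is not a
Gorenstein sequence.
\end{proposition}

\begin{proof}
Suppose it is. Then $\dim M_7=4$, $\dim M_8=5$ and $\dim M_i=4i-27$ for
$9\le i\le13$. By Lemma~\ref{lem:lattice}, $M_8$ has rank one. A nonzero space
$W$ of binary forms of one degree with $\dim S_1W\le\dim W+1$ consists of all
multiples in that degree of a single form, by Gotzmann's persistence theorem
\cite[\S4.3]{BH98}. Hence $M_7=S_3f$ and $M_8=S_4f$ for some $f\in\gr\OO$ of
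degree four. From $zM_7\subseteq M_8$ we get $zf=\lambda f$ with
$\lambda\in S_1$. After changing $z$ we may thus assume that
$q^*=z(z-\lambda)$ and $f=zw$ with $w\in S_3$.

Write $M_9=S_5f\oplus\langle g_1,g_2,g_3\rangle$ and lift $g_j$ to
$\rho_j\in N_9$. The falls by two give $E_{i+1}=t^{i-8}E_9$ for
$9\le i\le13$. In particular $E_{10}\subseteq tE_8$, so by
Lemma~\ref{lem:lattice} the $\rho_j$ form a basis of $E_9/tE_8$. A homogeneous
relation $s_0f+\sum s_jg_j=0$ of degree $9\le i\le13$ puts $\sum s_j\rho_j$ in
$N_{i+1}+\n^{i-8}N_8$, which maps into $t^{i-8}E_8$. As $\deg s_j=i-9$, the
relation is trivial. Counting dimensions, we see that in degrees
$9,\ldots,13$ the module $M$ agrees with the free $K[x,y]$-module on
$f,g_1,g_2,g_3$.

Let $w_j=g_j|_{z=\lambda}$. Then $zg_j=zw_j\in M_{10}$, and $w\cdot zg_j=w_jf$
in degree $13$. By freeness $zg_j\in S_6f$, so $w$ divides $w_j$. Thus
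$M_{13}\subseteq(z-\lambda,w)$ and $h_{13}\ge3$. But $h_{13}=2$.
\end{proof}

\section{Construction of complete intersection sequences}\label{sec:ci}

All algebras in this section lie on the two planes $yz=0$. We say that an
ideal of $R$ is \emph{bounded by $(\alpha,\beta)$} if it contains $yz$,
$\m^{\alpha+1}$ and $z\m^{\beta+1}$.

\subsection{Complete intersections with $h_2\le4$}
As in \cite[Section~4]{JMR}, we begin with an ideal in two variables that has
at most three generators, and then adjoin $z$. Fix integers $0\le c<n$ and
\[
e_0\ge\cdots\ge e_{n-1}\ge n-1,\qquad\text{with $e_{j-1}>e_j$ unless $j=n-c$.}
\]
Put $v_j=e_j+j+2-n$ for $j<n-c$ and $v_j=e_j+j+1-n$ for $j\ge n-c$. Then
$v_0\ge\cdots\ge v_{n-1}\ge n-1$. Choose distinct $b_j\in K\setminus\{1\}$,
with $b_{n-c}=0$ if $c>0$, and choose $\eps\in K\setminus\{0\}$. In
$K[\![x,y]\!]$ set
\[
\ell_j=y-b_jx,\qquad \Delta=\prod_{j=0}^{n-1}\ell_j,\qquad
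\Gamma=\sum_{j=0}^{n-1}\eps^{-j}x^{v_j-n+1}\frac{\Delta}{\ell_j},\qquad
J=(\Delta,\,y\Gamma,\,x^c\Gamma).
\]

\begin{lemma}\label{lem:plane}
The Hilbert function of $K[\![x,y]\!]/J$ is $\sum_j[j,e_j]$. For $i\ge n$ and
$d=\#\{j:e_j\ge i\}$, the limit of $J^*_i$ at $\eps=0$ in the Grassmannian is
the degree $i$ part of $(\ell_0\cdots\ell_{d-1})$.
\end{lemma}

\begin{proof}
On the line $\ell_j=0$ the element $\Gamma$ has order $v_j$. Moreover
$(\Delta,\Gamma)/J\cong K[\![x,y]\!]/(y,x^c)$. So $J$ has colength
$\sum v_j+c=\sum(e_j-j+1)$.

Let $p_j$ be $\ell_{j+1}\cdots\ell_{n-1}$ multiplied by $1$, $x$ or $y$,
according as $j<n-c$, $j=n-c$ or $j>n-c$. Then $p_j\in(y,x^c)$, so
$p_j\Gamma\in J$. Evaluation at the points $(1,b_j)$ identifies
$(K[x,y]/\Delta)_i$ with $K^n$ for $i\ge n-1$. Modulo $\Delta$, the element
$\eps^jp_j\Gamma$ has order $e_j+1$. The $j$-th coordinate of its initial form
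is a nonzero constant, the later coordinates vanish, and the earlier ones are
divisible by $\eps$. Multiplying by powers of $x$, we obtain $n-d$ independent
elements of $(J^*/\Delta)_i$. This bounds the Hilbert function from above by
$\sum[j,e_j]$, and the colength forces equality. At $\eps=0$ these elements
span the last $n-d$ coordinates, which gives the limit.
\end{proof}

\begin{proposition}\label{prop:base}
Let $m$ be an integer with $1\le c\le\min(m,n-2)$ and $e_{n-1}>m$. Put
$W=\Delta/y$, $U=\Gamma-x^{m-c}W$ and $u=U(x,0)/x^m$. Then
\[
I=\bigl(yz,\ \ x^mz-U,\ \ z^2-(x^c+u)z-W\bigr)
\]
is a complete intersection with Hilbert function $[1,m]+\sum_j[j,e_j]$. It is
bounded by $(e_0,e_{n-c})$.
\end{proposition}

\begin{proof}
The order of $W$ is $n-1\ge2$. The order of $U$ is at least $m+1$, so
$u\in xK[x]$. Call the last two generators $f$ and $g$. Modulo $yz$ we have
\[
yg=-\Delta,\qquad yf=x^{m-c}\Delta-y\Gamma,\qquad (z-x^c)f-x^mg=x^c\Gamma .
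\]
Thus $J\subseteq I$. The initial forms of the three generators show that
$\gr(R/I)$ is spanned by the image of $K[x,y]/J^*$ and by
$z,xz,\ldots,x^{m-1}z$. So the Hilbert function is at most the stated one. It
suffices to show that $R/I$ has length $\sum v_j+c+m$.

Reduce the exact sequence
$0\to K[\![x,z]\!]\xrightarrow{\,z\,}R/(yz)\to K[\![x,y]\!]\to0$ modulo
$(f,g)$. These two elements are a regular sequence on the last term, so
\[
0\longrightarrow C\overset{z}{\longrightarrow}R/I\longrightarrow
K[\![x,y]\!]/(W,\Gamma)\longrightarrow0,\qquad
C=K[\![x,z]\!]/\bigl(x^m(z-u),\,g(x,0,z)\bigr),
\]
is exact. The last term has length $\sum_{j\ne n-c}v_j$. Since
$g(x,0,u)=-x^{c-m}\Gamma(x,0)$, the length of $C$ is
$2m+(c-m+v_{n-c})$. The sum of the two lengths is as required.

Finally, the Hilbert function of $C$ equals $2$ in degrees $1,\ldots,m$. So its
socle degree is at most $c+v_{n-c}-1=e_{n-c}$, and
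$z\m^{e_{n-c}+1}\subseteq I$.
\end{proof}

\begin{example}
For $h=(1,3,4,4,5,4,2,1)$ take $m=c=2$, $n=5$ and $(e_j)=(7,6,5,5,4)$. All
$v_j$ equal $4$, so $U$ and $W$ are binary quartics. The complete intersection
$I$ is homogeneous for the weights $(1,1,2)$ and has Hilbert function $h$.
\end{example}

\subsection{Adding a rise by two}
The next step is a local version of an elementary biliaison; see \cite{HSS08}
for biliaisons of graded Gorenstein ideals of codimension three. We choose the
multiplier so that it shifts the $\m$-adic filtration by exactly one.

\begin{proposition}\label{prop:two}
Let $\alpha>\beta\ge1$. Let $I$ be a Gorenstein ideal bounded by
$(\alpha-2,\beta-2)$, with Hilbert function $h$. Then there is a Gorenstein
ideal $I^+$ bounded by $(\alpha,\beta)$, with Hilbert function
$[0,\alpha]+[1,\beta]+h(-1)$. If $I\subseteq\m^2$ is a complete intersection,
so is $I^+$.
\end{proposition}

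\begin{proof}
Fix $\kappa\in K\setminus\{0,1,-1\}$ and let
$\Lambda=K[\![y,z]\!]/(yz,\,y^\alpha-\kappa z^{\beta+1})$, with maximal ideal
$\lf$. It is Gorenstein with Hilbert function $[0,\alpha]+[1,\beta]$. We have
$A=R/I=\Lambda[\![x]\!]/\mathfrak a$ for an ideal $\mathfrak a$. Let $T$
generate the $A$-module $\Hom_\Lambda(A,\Lambda)\cong A$, and put
$\psi=\sum_{j\ge0}T(x^j)x^{-j-1}\in\Lambda(\!(x)\!)$. The coefficient of
$x^{-j-1}$ in $f\psi$ is $T(x^jf)$, so
\[
\mathfrak a=\{f\in\Lambda[\![x]\!]: f\psi\in\Lambda[\![x]\!]\}.
\]
Say that $\sum\lambda_jx^j$ has order $\ge i$ if $\lambda_j\in\lf^{i-j}$ for
all $j$. On $\Lambda[\![x]\!]$ this is the $\m$-adic filtration. By hypothesis
$T(x^j)$ is killed by $y^{\max(\alpha-1-j,0)}$ and by $z^{\max(\beta-j,1)}$.
Expanding in the basis $1,y,\ldots,y^\alpha,z,\ldots,z^\beta$, we find that
$T(x^j)\in\lf^{j+2}$. Thus $\psi$ is nilpotent and has order $\ge1$.

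For $\eps\in K\setminus\{0\}$ put $\eta=x-\eps\psi$. It has order $\ge1$, and
its inverse $\sum_{j\ge0}(\eps\psi)^jx^{-j-1}$ has order $\ge-1$. Let
$I^+\subseteq R$ be the preimage of
\[
\mathfrak a^+=\eta\,\mathfrak a
=\{g\in\Lambda[\![x]\!]: g\eta^{-1}\in\Lambda[\![x]\!]\}.
\]
Then $R/I^+$ embeds in $\Lambda(\!(x)\!)/\Lambda[\![x]\!]$, which has a simple
socle. So $R/I^+$ is Artinian Gorenstein. Multiplication by $\eta$ maps
$\mathfrak a\cap\m^i$ bijectively onto $\mathfrak a^+\cap\m^{i+1}$, which gives
the Hilbert function. The coefficient of $x^{-j-1}$ in $\eta^{-1}$ lies in
$\lf^j$, and $\lf^{\alpha+1}=z\lf^{\beta+1}=0$. Hence $I^+$ is bounded by
$(\alpha,\beta)$.

If $I\subseteq\m^2$ is a complete intersection, then $yz$ is a minimal
generator of $I$, so $\mathfrak a^+\cong\mathfrak a$ is generated by two
elements. Thus $I^+$ has at most four minimal generators. Their number is odd,
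so it is three.
\end{proof}

We shall iterate this as follows. Suppose that $\alpha_0>\cdots>\alpha_r$ and
$\beta_0>\cdots>\beta_r$, with $\alpha_j>\beta_j>j$ for $j<r$, and that $I$ is
bounded by $(\alpha_r-r,\beta_r-r)$. Applying Proposition~\ref{prop:two} with
$(\alpha_j-j,\beta_j-j)$ for $j=r-1,\ldots,0$ gives the Hilbert function
\begin{equation}\label{eq:iterate}
h(-r)+\sum_{j<r}\bigl([j,\alpha_j]+[j+1,\beta_j]\bigr).
\end{equation}

\subsection{Decomposing the Hilbert function into strings}
Let $h$ be admissible. Let $\pi\ge k-1$ be the position of its last rise, and
suppose that $n>\pi$ is such that there is no fall at a position $<n$. Let
$\EE$ be the multiset that contains $i-1$ once for each $k\le i<n$ with
$h_i=h_{i-1}$, and $h_{i-1}-h_i$ times for each $i\ge n$. It has $n+k-1$
elements, all at least $k-1$. Comparing first differences shows that $h$ is
the sum of any family of strings with left ends $0,\ldots,n-1$ and
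$1,\ldots,k-1$ and with right ends $\EE$.

\begin{lemma}\label{lem:mark}
Consider a multiset of $N\ge2k-1$ integers in which $\nu\le k-1$ values occur
twice and all others, including the largest, occur once. Mark one copy of each
repeated value, and mark the $k-1-\nu$ smallest unrepeated values. Let
$\beta_0>\cdots>\beta_{k-2}$ be the marked elements and
$\alpha_0>\cdots>\alpha_{N-k}$ the unmarked ones. Then $\alpha_j>\beta_j$ for
$0\le j\le k-2$.
\end{lemma}

\begin{proof}
The largest value is unmarked, since $N-2\nu>k-1-\nu$. If
$\beta_0,\ldots,\beta_{j-1}$ are all repeated values, then their twins and the
largest value are $j+1$ unmarked elements greater than $\beta_j$. Otherwise,
every unmarked element $\le\beta_j$ is the twin of one of
$\beta_j,\ldots,\beta_{k-2}$. Then at least $(N-k+1)-(k-1-j)\ge j+1$ unmarked
elements exceed $\beta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
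By hypothesis, the last rise is preceded by no fall and by at most one
constant step. If $h_{m+1}=h_m$, put $n=\max(\pi,m+1)+1$. Otherwise (C) gives
$m\ge k$ and $h_{m+1}=h_m-1$; then $\pi=m$ and we put $n=m+1$. In both cases
$n\ge k+1$, the multiset $\EE$ contains $m$ once, and its other elements are
at least $\max(m+1,n-1)$. Apply Lemma~\ref{lem:mark} to
$\EE'=\EE\setminus\{m\}$, which has $n+k-2$ elements. Let $c-1$ be the number
of elements of $\EE'$ smaller than $\beta_{k-2}$. Put $n'=n-k+2\ge3$ and
$m'=m-k+2\ge1$.

We claim that $c\le\min(m',n'-2)$. If $\nu<k-1$, then $c=1$. Let $\nu=k-1$.
Then $\beta_{k-2}$ corresponds to the first fall by two. There are $n-k$
unrepeated values in $\EE'$, and the largest exceeds $\beta_{k-2}$. Hence
$c\le n-k=n'-2$. This proves the claim if $n\le m+2$. If $n>m+2$, then $h$ has
$n-m-2$ rises of level $k-2$, at $m+2,\ldots,n-1$. By (B) at $m+2$, the first
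fall by two is followed by at least $n-m-1$ falls by one. Hence
$c-1\le(n-k)-(n-m-1)=m'-1$, and the claim follows.

Subtract $k-2$ from $\alpha_{k-2},\ldots,\alpha_{n-2},\beta_{k-2}$ and list the
results as $e_0\ge\cdots\ge e_{n'-1}$. Then $e_0=\alpha_{k-2}-k+2$ and
$e_{n'-c}=\beta_{k-2}-k+2$, and the only possible equality is
$e_{n'-c-1}=e_{n'-c}$. So Proposition~\ref{prop:base} applies with $m'$, $n'$
and $c$. Now \eqref{eq:iterate} with $r=k-2$ gives a complete intersection.
Its Hilbert function is a sum of strings with the required left and right
ends, so it equals $h$.
\end{proof}

\section{Construction of Gorenstein sequences}\label{sec:gor}

To prove Theorem~\ref{thm:main}(c) we need an operation that inserts a rise of
level zero. It applies to algebras in sufficiently general position, so we
first check that Section~\ref{sec:ci} provides such algebras.

\subsection{General position}
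Put $X=x+z$, $Y=y+z$ and $\bar x=X-y$. Then $R/(yz)$ is free over
$K[\![X,Y]\!]$ with basis $1,z$, and $x\bar x=X(X-Y)$ in this ring. Let $P_i$
be the space of forms of degree $i$ in $X,Y$. Let $A$ be an Artinian quotient
of $R/(yz)$ of socle degree $s$, and write $G=\gr A=\gr(R/(yz))/M$. We say
that $A$ is \emph{in general position} if:
\begin{enumerate}
\item[(G1)] for all $i\ge r\ge0$, the map $\gamma_{i,r}\colon P_{i-r}\to G_i$,
$f\mapsto\bar x^rf$, is injective or surjective;
\item[(G2)] $M$ contains two forms, independent over $K[X,Y]$, whose degrees
add up to at most $s+2$.
\end{enumerate}
For a fixed Hilbert function these are open conditions on $M$.

\begin{lemma}\label{lem:general}
For all but finitely many $\eps$, the following are in general position:
\begin{enumerate}
\item[(1)] $R/(z,J)$, with $J$ as in Lemma~\ref{lem:plane};
\item[(2)] $R/I$ in Proposition~\ref{prop:base}, provided that $n\ge m+3$;
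\item[(3)] $R/I^+$ in Proposition~\ref{prop:two}, provided that $R/I$ is in
general position.
\end{enumerate}
\end{lemma}

\begin{proof}
It is enough to check each condition in the limit $\eps=0$.

(1) For $i<n$ the map $\gamma_{i,r}$ is injective. For $i\ge n$ its limit is
evaluation at distinct points of the projective line, at which $\bar x=x-y$
does not vanish. So it has maximal rank. For (G2) use $z$ and $\Delta$.

(2) Now $U$ and $W$ have order at least $m+2$. Hence $I^*$ is generated by
$J^*$, $yz$, $x^mz$ and $z(z-\lambda x)$ for some $\lambda\in K$. For $i\le m$
the map $\gamma_{i,r}$ is injective even modulo $z$. For $i>m$ we have
$G_i=(G/zG)_i$, and we argue as in (1). For (G2) use $z(z-\lambda x)$ and
$\Delta$, noting that $s=e_0>e_1\ge n-1$.

(3) The limit of $\gr(R/I^+)$ is $G^\circ=(\gr\Lambda)[x]/x\mathfrak a^*$.
Multiplying the two given forms by $x$ proves (G2). For (G1), use the exact
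sequence
\[
0\longrightarrow G_{i-1}\overset{x}{\longrightarrow}G^\circ_i
\longrightarrow(\gr\Lambda)_i\longrightarrow0 .
\]
We may assume that $i\le\alpha$. Modulo $x$ we have $X=z$, $Y=y+z$ and
$\bar x=z-y$. If $i=r$, the map is injective, because $(z-y)^i\ne0$ in
$\gr\Lambda$; here we use $\kappa\ne\pm1$. If $i>r$, then $P_{i-r}$ maps onto
$(\gr\Lambda)_i$, and it remains to see that the kernel maps to $G_{i-1}$ with
maximal rank. For $i\le\beta$ the kernel is $X(X-Y)P_{i-r-2}$, and if it is
nonzero the map is $\gamma_{i-1,r+1}$. For $\beta<i<\alpha$ the kernel is
$XP_{i-r-1}$ and $zG^\circ_{i-1}=0$, so the map is $\gamma_{i-1,r}$. For
$i=\alpha$ we have $G_{i-1}=0$.
\end{proof}

\subsection{Adding a rise of level zero}
We return to the notation of Section~\ref{sub:setup}. Consider the following
conditions on an algebra $A$ of socle degree $s$:
\begin{enumerate}
\item[(P$_p$)] $(\gr\OO)_p=M_p\oplus S_p$;
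\item[(Q)] there are $f,g\in\bar I$ such that $\delta=f_1g_0-f_0g_1$ has order
at most $s+1$.
\end{enumerate}
In the coordinates $X,Y,z$, an algebra in general position satisfies (Q), and
it satisfies (P$_p$) whenever $h_p=p+1$.

\begin{proposition}\label{prop:one}
Let $A$ be Gorenstein with $h_1=3$, and suppose that it satisfies {\rm(Q)} and
{\rm(P$_p$)} for some $p\ge1$. For every $L\ge s+3$ there is a Gorenstein
algebra $A^+$ satisfying {\rm(Q)} and {\rm(P$_{p+1}$)}, with Hilbert function
\[
h^+_i=\begin{cases}h_i&\text{if }i\le p,\\ h_{i-1}+1&\text{if }p<i<L,\\
0&\text{if }i\ge L.\end{cases}
\]
\end{proposition}

\begin{proof}
Let $o\le s+1$ be the order of $\delta$. Choose the coordinates of $S$ so that
$y$ does not divide $\delta^*$. With $V$ as in Lemma~\ref{lem:serre}, lift
$f,g$ to $\rho_1,\rho_2\in V$ and put $\tau=f_1\rho_2-g_1\rho_1$. Then
$\phi(\tau)=\delta$. Define
\[
\omega'(\rho,\rho')=\omega(\rho_1,\rho)\omega(\rho_2,\rho')
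-\omega(\rho_2,\rho)\omega(\rho_1,\rho'),\qquad
\lambda(\rho)=\omega'(\sigma,\rho)=\omega(\rho,\tau).
\]
We have $\lambda(\sigma)=\lambda(\tau)=0$ and $\lambda(z\sigma)=\delta$.

\smallskip\noindent\textbf{Claim.} Every element of $\bar I\cap\m^i$ has a lift
$\rho\in V$ with $\lambda(\rho)\in\n^{o+i-s-2}$.

\smallskip
The map $\lambda$ induces an $S$-linear map
$\bar\lambda\colon\bar I\to S/(\delta)$. A lift may be changed by multiples of
$z\sigma$, so it suffices to prove the estimate for $\bar\lambda$. First let
$i=s+1$, so that $\bar I\cap\m^i=\n^{s+1}\oplus\n^sz$. Let
$\lambda_0,\ldots,\lambda_N$ be the images of the monomial generators of one
summand, where $N\ge s$. They satisfy $y\lambda_{j+1}=x\lambda_j$. Suppose
that their least order $\mu$ is at most $o-2$. Then their parts of degree
$\mu$ satisfy the same relations in $K[x,y]$. This forces $\mu\ge N\ge o-1$, a
contradiction. The case $i>s+1$ follows by linearity. The case $i<s+1$ follows
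on multiplying by $y^{s+1-i}$, which is a nonzerodivisor on
$\gr(S/(\delta))$. This proves the claim.

\smallskip
Fix an $S$-basis of $V$. For $\eps\in K\setminus\{0\}$ consider the
alternating $4\times4$ matrix over $R$
\[
\Omega=z\omega+y\omega_0+\eps x^{L-o}\omega' .
\]
Its entries lie in $\m$. Its Pfaffian $q^+$ is quadratic in $z$, with the unit
$\Pf\omega$ as leading coefficient. So $\OO^+=R/(q^+)$ has the description
given in Section~\ref{sub:setup}. Let $\Omega^\#$ be the Pfaffian adjoint,
which is linear in $\Omega$ and satisfies
$\Omega\Omega^\#=q^+\cdot\mathrm{Id}$. The $4\times4$ Pfaffians of
\[
\begin{pmatrix}\Omega^\#&\sigma\\-\sigma^T&0\end{pmatrix}
\]
generate the ideal $I^+=(q^+,\Omega(\sigma,V))$. The entries of $\sigma$ lie
in $\n$ because $h_1=3$. Hence $A^+=R/I^+$ is Gorenstein as soon as it is
Artinian. The coefficient $\omega^\#$ of $z$ in $\Omega^\#$ is invertible. So
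the relation $\sigma^T\Omega\Omega^\#=0$ in $\OO^+$ shows that the $S$-module
$\Omega(\sigma,V)$ is stable under $z$. It therefore equals
$\bar I^+=I^+/(q^+)$.

Choose a $K$-linear section $\iota$ of $\phi$ satisfying the estimate of the
claim for all $i\le L$. For $w=w_0+zw_1\in\bar I$ put
\[
\theta(w)=\Omega(\sigma,\iota w)=yw_0+zw_1+\eps x^{L-o}\lambda(\iota w).
\]
Then $\bar I^+=\theta(\bar I)+Sx^{L-o}\delta$. Filter $\bar I$ by
$F^i=\{w\in\bar I: w_0,w_1\in\n^{i-1}\}\subseteq\m^{i-1}$. Since $L\ge s+3$,
the claim gives $\theta(F^i)\subseteq\m^i$ for $i\le L+1$. So we have maps
\[
\theta_i\colon F^i/F^{i+1}\longrightarrow S_i\oplus S_{i-1}z\qquad(i\le L).
\]
At $\eps=0$ they are injective, and the image of $\theta_L$ is
$yS_{L-1}\oplus S_{L-1}z$, a complement to $Kx^{L-o}\delta^*$. Choose
$\eps\ne0$ so that they are still injective and the image of $\theta_L$ is
still a complement. Then $h^+_L=0$, and $M^+_i$ is the image of $\theta_i$ for
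$i<L$.

It remains to compute $\dim F^i/F^{i+1}$. By (P$_p$) we have $M_j\cap S_j=0$
for $j\le p$. So $F^i=\bar I\cap\m^i$ for $i\le p+1$, and $h^+_i=h_i$ for
$i\le p$. By (P$_p$) and Nakayama's lemma, $w\mapsto w_1$ maps
$\bar I\cap\m^j$ onto $\n^{j-1}$ for $j\ge p$. With $J=\bar I\cap S$ we get,
for $i>p$,
\[
\dim M_{i-1}=i-1+\dim J^*_{i-1},\qquad \dim F^i/F^{i+1}=i+\dim J^*_{i-1}.
\]
Hence $h^+_i=h_{i-1}+1$ for $p<i<L$. As $J^*_p=0$, the space $M^+_{p+1}$
projects isomorphically onto $S_pz$, which is (P$_{p+1}$). Finally,
$\Omega(\sigma,\rho_1)$ and $\Omega(\sigma,\rho_2)$ have determinant
$\Omega(\sigma,\tau)=y\delta$, of order $o+1\le L$. This is (Q).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Suppose first that $h$ has no rise of level zero. We construct an algebra in
general position with Hilbert function $h$. No fall precedes the last rise,
and $a_\pi\ge\min(\nu,k-2)$.

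If $a_\pi<\nu$, then $a_\pi=k-2$ by (A). Exactly one constant step precedes the
last rise, so $h_{m+1}=h_m$ and (C) holds. The proof of (b) applies with
$n\ge m+3$, and Lemma~\ref{lem:general}(2),(3) gives general position.

If $a_\pi\ge\nu$, take $n=\pi+1\ge k$ and apply Lemma~\ref{lem:mark} to $\EE$.
Exactly $k-1-a_\pi$ elements of $\EE$ are smaller than $n-1$. They are
unrepeated, so they are all marked. Thus
$\alpha_0>\cdots>\alpha_{n-1}\ge n-1$. Apply Lemma~\ref{lem:plane} with $c=0$
to the $n-k+1$ numbers $\alpha_j-k+1$, $j\ge k-1$. It gives a complete
intersection $(z,J)$ bounded by $(\alpha_{k-1}-k+1,-1)$. Now
\eqref{eq:iterate}, with $r=k-1$ and $\beta_{k-1}=k-2$, gives a Gorenstein
algebra with Hilbert function $h$. By Lemma~\ref{lem:general}(1),(3) it can be
taken in general position.

Now suppose that $h$ has rises of level zero. They are consecutive and they
are the last rises of $h$. By (B) at $\pi$, the last two falls are by one.
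Define $\tilde h_i=h_i$ for $i<\pi$ and $\tilde h_i=\max(h_{i+1}-1,0)$ for
$i\ge\pi$. This deletes the last rise and the last fall. The result is an
O-sequence ending in $1$, of socle degree at most $s-2$, with the same $k$ and
$\nu$. In (B) for each remaining rise, both $r$ and the number of falls by one
after any given fall by two decrease by one. So $\tilde h$ is admissible and
satisfies the hypothesis of (c).

Repeat this until no rise of level zero remains, and realize the resulting
sequence in general position. Proposition~\ref{prop:one}, with $p=\pi-1$ and
$L=s+1$ at each stage, undoes the deletions one at a time.
\end{proof}

\begin{example}
The non-unimodal sequences $(1,3,5,4,5,3,2,1)$ and $(1,3,5,4,5,4,2,1)$ are
Gorenstein sequences. They violate (C), so they are not complete intersection
sequences. The sequence $(1,3,5,4,5,4,3,1)$ satisfies (A) but not (B), so it
is not a Gorenstein sequence.
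\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:134}]
Here $k=2$, so all parts of Theorem~\ref{thm:main} apply. Condition (A) allows
at most one fall by two and no larger fall. Given (A), condition (B) is
automatic for the rises up to $m$, which have level one. If there is a later
rise, then $h_{m+1}=h_m=m+2$, and $h$ rises at $m+2,\ldots,\pi$ with level
zero. If moreover $\nu=1$, there are $\pi-1$ falls by one, and (B) asks that at
least $\pi-m$ of them follow the fall by two. This is (III). Finally,
$h_{m-1}=h_m-1$, so (C) says that $h_{m+1}\ge h_m-1$.
\end{proof}

\end{document}
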